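# Estimating a log-concave density under local differential privacy. Minimax rates for every number of rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation in total variation of a log-concave density on $\mathbb R^d$ from $n$ observations released under $\varepsilon$-local differential privacy, with $\varepsilon\le1$. We assume only bounds on the mean and on the eigenvalues of the covariance matrix. When the users speak in $r$ rounds, we prove that the minimax risk is of order
$$(n\varepsilon^2)^{-\min\left\{\frac1{d+2},\ \frac{1-\rho^r}{d+1}\right\}}\qquad\text{with}\qquad\rho=\frac{d-1}{3d+1}.$$
The bounds match up to constants for every pair $(d,r)$ except $(3,1)$. In that case we show that an extra logarithmic factor is necessary, with a power between $3/5$ and $6/5$. Non-interactive protocols are therefore rate optimal if and only if $d\le2$, and they lose a power of $n$ when $d\ge4$. The number of rounds required for the best rate grows like $\log_3d$. The proof rests on a covering of convex bodies by thin boxes drawn from a dictionary with small overlap.

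## 1. Introduction

This paper deals with the estimation of a log-concave density $f$ on $\mathbb R^d$ when the statistician has no access to the sample. Each of $n$ users holds one of the independent observations $X_1,\dots,X_n$ with density $f$, and discloses only a random message $Z_i$. The conditional law $W_i(\cdot\,|\,x)$ of this message given $X_i=x$, called a *channel*, must be *$\varepsilon$-private*:
$$W_i(E\,|\,x)\le e^\varepsilon\,W_i(E\,|\,x')\quad\text{for all }x,x'\text{ and all measurable }E.\tag{1}$$
The users speak in $r$ successive rounds, and the channels of a round may depend on the earlier messages. The protocol is *non-interactive* when $r=1$. Our loss is $\|f-\widehat f\|_1$, which is twice the total variation distance. We ask what the best possible risk is, and how many rounds are needed to reach it.

Set $N=n\varepsilon^2$ and
$$\rho=\frac{d-1}{3d+1},\qquad\alpha_0=0,\qquad\alpha_r=\frac{1-\rho^r}{d+1}\quad\text{for }r\ge1.\tag{2}$$
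We prove that the minimax risk with $r$ rounds is of order $N^{-1/(d+2)}\vee N^{-\alpha_r}$, apart from a logarithmic factor when $(d,r)=(3,1)$. In particular, the rate is $N^{-1/(d+2)}$ with enough rounds, but only $N^{-2/(3d+1)}$ without interaction when $d\ge4$.

Without privacy, log-concave estimation is well understood; see the survey of Samworth (2025). Kim and Samworth (2016) studied the Hellinger risk. Kur, Dagan and Rakhlin (2019) showed that the minimax rate in total variation is $n^{-2/(d+4)}$, up to logarithmic factors.

Under the constraint (1), most results concern smooth densities. Duchi, Jordan and Wainwright (2018) treated Sobolev classes, while Butucea *et al.* (2020) and Sart (2023) treated Besov classes. Multivariate results include those of Györfi and Kroll (2023) and Albert *et al.* (2026). For smoothness $s$, the typical rate is $N^{-s/(2s+2d)}$. A log-concave density may jump across an unknown convex surface, so its smoothness in $L_1$ is only $s=1$ in general. Our interactive rate is nevertheless the one that corresponds to $s=2$.

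The closest work is that of Afzali, Ashtiani and Sabato (2026). They asked whether structured distributions can be learnt from few samples under local privacy, and whether this is possible without interaction. They answered both questions positively on the real line. For univariate log-concave densities, their result gives the rate $N^{-1/3}$ up to logarithmic factors. Their procedure is computationally efficient and also handles mixtures and misspecification, which we do not address. It relies on the estimation of the distribution function and on piecewise polynomial approximation over intervals. We remove the logarithmic factors when $d=1$. To our knowledge, the minimax rate was not known for any $d\ge2$.

Interaction is known to help in other private problems. Examples are masked parities (Kasiviswanathan *et al.*, 2011), pointer chasing (Joseph, Mao and Roth, 2020), sparse means (Acharya *et al.*, 2022) and the quadratic functional (Butucea, Rohde and Steinberger, 2023). The last paper lists density estimation among the problems for which no such gain is observed. Our result shows that the situation changes under a classical shape constraint: for every $r$, in all large enough dimensions, $r+1$ rounds give a polynomially faster rate than $r$ rounds.

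The explanation is geometric. A log-concave density may vary quickly inside a thin layer along a convex surface. To see these variations, one must estimate the masses of thin boxes aligned with the layer. If its orientation is unknown, the privacy budget has to be shared among many orientations. Each round narrows down the orientations that the next one must consider.

Section 2 describes the framework and the estimator, and Section 3 states the main results. Section 4 establishes the covering result, Section 5 the risk bound and Section 6 the lower bounds. Two lemmas are proved in Section 7.

We write $|E|$ for the volume of a set, $|x|$ for the Euclidean norm, $|x|_1$ for the $\ell_1$-norm and $B(x,t)$ for a closed ball. We set $\langle\phi,g\rangle=\int\phi g$. A *box* $R$ is a rectangular parallelepiped with any orientation, and $tR$ is its dilate by $t$ about its centre. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $d$, $r$ and the parameter $A$ below. They may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

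## 2. The framework and the estimation procedure

### 2.1. The setting

Fix $A>1$. Our model $\mathcal F$ consists of the upper semicontinuous log-concave densities on $\mathbb R^d$ whose mean has norm at most $A$ and whose covariance matrix has its eigenvalues in $[1/A,A]$. Some restriction on location and scale is unavoidable under (1), even for Gaussian densities; see Afzali, Ashtiani and Sabato (2026).

There exists $c_0=c_0(d,A)\in(0,1)$ such that every $f\in\mathcal F$ satisfies
$$f(x)\le c_0^{-1}e^{-c_0|x|}\ \text{ for all }x,\qquad f\ge c_0\ \text{ on some ball of radius }c_0.\tag{3}$$
For isotropic densities, these bounds are due to Fresen (2013) and Lovász and Vempala (2007); see Section 3.1 of Samworth (2025). An affine change of variables gives (3).

In an *$r$-round protocol*, the users are divided beforehand into $r$ groups, some of which may be empty. A public random variable $U$, independent of the sample, is available. Each user sends one message, with values in a standard Borel space. The channel of a user in group $k$ may depend measurably on $U$ and on the messages of groups $1,\dots,k-1$. It must satisfy (1) for all values of these variables. We set
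$$\mathfrak R_r=\inf\ \sup_{f\in\mathcal F}\ \mathbb E\|f-\widehat f\|_1,$$
where the infimum runs over the $r$-round protocols and the estimators based on $(U,Z_1,\dots,Z_n)$. Then $\inf_r\mathfrak R_r$ is the minimax risk over all sequentially interactive protocols. We assume throughout that $\varepsilon\in(0,1]$ and $N=n\varepsilon^2\ge1$.

### 2.2. Three tools

The first tool is a Gaussian version of the mean estimation mechanism of Duchi, Jordan and Wainwright (2018); see also Asi, Feldman and Talwar (2022).

**Lemma 1.** *Let $\Phi=(\Phi_\iota)$ be a measurable map from $\mathbb R^d$ to the unit ball of a Euclidean space. There exist a non-interactive protocol and an estimator $\widehat\Phi$ such that, for every density $f$ and every vector $b$ with nonnegative coordinates,*
$$\log\mathbb E\exp\Big[\sum_\iota b_\iota\big|\widehat\Phi_\iota-\langle\Phi_\iota,f\rangle\big|\Big]\le C_1\Big(\frac{|b|_1}{\sqrt N}+\frac{|b|^2}{N}\Big),$$
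*where $C_1$ is a numerical constant.*

The second tool compares two log-concave functions through finitely many masses. For a box $R$ and an integer $k$, let $\mathcal I_k(R)$ be the partition of $3R$ into $(3k)^d$ translates of $k^{-1}R$.

**Lemma 2.** *Let $f,g$ be integrable log-concave functions, $t>0$, $B\ge1$ and $k\ge2d$. If $f\ge t$ on $6R$, then*
$$\int_{R\cap\{f\le Bt\}}(f-g)_+\le C(d,B)\Big[\frac{t|R|}{k^2}+\sum_{I\in\mathcal I_k(R)}\Big|\int_I(f-g)\Big|\Big].$$

The box has to be adapted to $f$ only. The reason is that $\{g>\overline f\}$ is convex whenever $\overline f$ is log-affine, whatever the log-concave function $g$. Working around such *extremal* elements is a technique of Baraud and Birgé (2016). It was developed for $L_1$-type losses by Baraud, Halconruy and Maillard (2022) and by Baraud and Maillard (2025).

The third tool supplies the boxes. For $\tau\ge1$, let $\mathcal K(\tau)$ be the class of compact convex subsets of $B(0,\tau)$ that contain a ball of radius $1/\tau$.

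**Proposition 1.** *Let $L\subset B(0,\tau)$ be a Borel set and $\overline h\in\{1,1/2,1/4,\dots\}$. There exist finite families of boxes $\mathcal D_j$, $j\ge0$, depending only on $(L,\overline h,\tau)$, with the following properties.*

*(i) Every $R\in\mathcal D_j$ satisfies $|R|\ge2^{-j(d+1)}$, and*
$$\sum_{R\in\mathcal D_j}\frac{\mathbf 1_{3R}}{|R|}\le C\,2^{j(d+1)}\big(1\vee2^j\overline h\big)^{d-1}.$$

*(ii) For every $K\in\mathcal K(\tau)$, there are subfamilies $\mathcal R_j(K)\subset\mathcal D_j$ whose elements satisfy $6R\subset K$, and such that for all $j\ge0$,*
$$\sum_{R\in\mathcal R_j(K)}|R|+\Big|K\setminus\bigcup_{i\le j}\bigcup_{R\in\mathcal R_i(K)}R\Big|\le C\tau^C4^{-j}\Big(1+\frac{|K\triangle L|}{\overline h^2}\Big).$$
*The constant $C$ depends on $d$ only.*

A typical box of $\mathcal D_j$ has one side of length $4^{-j}$ and the others of length $2^{-j}$. This is the scaling of curvelets (Candès and Donoho, 2004) and of the cap coverings of a smooth convex body (Bárány and Larman, 1988). What matters here is that a rough approximation $L$ of $K$ reduces the overlap in (i).

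### 2.3. Construction of the estimator

We describe a single round. Its inputs are an integrable *pilot* function $g\ge0$ and two powers of two, $h=2^{-J}\le\overline h\le1$. One should think of $\overline h^2$ as the accuracy of the pilot and of $h^2$ as the target accuracy. For $0\le j\le J$, set
$$M_j=(1\vee2^j\overline h)^{d-1},\qquad\Gamma=\sum_{j=0}^J(4^{-j}M_j)^{\frac1{d+3}},\qquad\pi_j=\frac{(4^{-j}M_j)^{\frac1{d+3}}}{\Gamma},\qquad h_j=h\sqrt{\pi_j}.$$

*The dictionary.* Draw a public variable $U$ uniformly on $[c_0/2,c_0]$, and let $t_m=8^{-m}U$ for $0\le m\le J$. By (3), we can fix $C_0$ such that, with $\tau_m=C_0(m+1)$, the set $\{f\ge t_m\}$ belongs to $\mathcal K(\tau_m/2)$ for every $f\in\mathcal F$. Apply Proposition 1 with
$$L_m=\{g\ge t_m\}\cap B(0,\tau_m),\qquad\overline h_m=1\wedge4^m\overline h,\qquad\tau=\tau_m.$$
We denote the resulting families by $\mathcal D_{m,j}$ and $\mathcal R_{m,j}(K)$.

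*The messages.* Set $k_{m,j}=2d\lceil2^{-j-m}/h_j\rceil$. Consider the indices $\iota=(m,j,R,I)$ with $m+j\le J$, $R\in\mathcal D_{m,j}$ and $I\in\mathcal I_{k_{m,j}}(R)$. Define
$$\Phi_\iota=w_\iota\mathbf 1_I,\qquad w_\iota^2=\frac{c_1\,\pi_j\,2^{-j(d+1)}}{(m+1)^2\,4^{m(d-1)}M_j\,|R|}.\tag{4}$$
Since $(1\vee2^j\overline h_m)^{d-1}\le4^{m(d-1)}M_j$, Proposition 1(i) gives $\sum_\iota\Phi_\iota^2\le1$ for a small enough $c_1=c_1(d)$. The users apply the protocol of Lemma 1 to $\Phi$. We set
$$\widehat P_\iota=\widehat\Phi_\iota/w_\iota,\qquad\sigma_\iota=1/(w_\iota\sqrt N).$$
Thus $\widehat P_\iota$ estimates $\int_If$ with an error of order $\sigma_\iota$. This is a factorisation mechanism in the sense of Edmonds, Nikolov and Ullman (2020).

*Candidate level sets.* For $d\ge2$, the convex subsets of the unit ball admit a $\delta$-net for the Hausdorff distance with log-cardinality at most $C\delta^{-(d-1)/2}$ (Bronshtein, 1976). Take a minimal $\delta$-net of $\mathcal K(\tau_m/2)$ with $\delta=4^mh^2/(2\tau_m)$. Replace each of its elements $K''$ by $\{x:B(x,\delta)\subset K''\}$. This gives a finite class $\mathcal N_m\subset\mathcal K(\tau_m)$.

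If $K''$ is within $\delta$ of $K$, the new set lies between $\{x:B(x,2\delta)\subset K\}$ and $K$. Hence, for every $K\in\mathcal K(\tau_m/2)$, there exists $K'\in\mathcal N_m$ with
$$K'\subset K\quad\text{and}\quad|K\setminus K'|\le C\tau_m^C4^mh^2.\tag{5}$$
Moreover, $\mathcal H_m=\log(1+\operatorname{card}\mathcal N_m)$ satisfies
$$\mathcal H_m\le C\tau_m^C\,(2^mh)^{-[(d-1)\vee\frac12]},\tag{6}$$
the case $d=1$ being elementary.

*The criterion.* For $K\in\mathcal N_m$, let $\mathcal S_m(K)$ be the set of indices $(m,j,R,I)$ with $R\in\mathcal R_{m,j}(K)$. With $\theta_m=2^m\mathcal H_m/h^2$, define for $f'\in\mathcal F$
$$T_m(f',K)=\sum_{\iota\in\mathcal S_m(K)}\Big|\int_If'-\widehat P_\iota\Big|,\qquad\operatorname{pen}_m(K)=C_1\sum_{\iota\in\mathcal S_m(K)}(\sigma_\iota+\theta_m\sigma_\iota^2),$$
$$T(f')=\sum_{m=0}^J\max_{K\in\mathcal N_m}\big[T_m(f',K)-\operatorname{pen}_m(K)\big]_+.$$
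The function $T$ is continuous for the $L_1$-norm. Our estimator $\widehat f$ is the first element of a fixed dense sequence in $\mathcal F$ that satisfies $T(\widehat f)\le\inf_{\mathcal F}T+h^2$. It is a penalised minimum distance estimator, in the tradition of Yatracos (1985).

## 3. Main results

### 3.1. The minimax rates

**Theorem 1.** *Let $d\ge1$, $r\ge1$ and let $\alpha_r$ be given by (2). If $(d,r)\ne(3,1)$, then*
$$\mathfrak R_r\asymp N^{-\frac1{d+2}}\vee N^{-\alpha_r}.$$
*If $d=3$, then*
$$cN^{-1/5}\log^{3/5}(eN)\le\mathfrak R_1\le CN^{-1/5}\log^{6/5}(eN).$$
*In every dimension, $\inf_r\mathfrak R_r\asymp N^{-1/(d+2)}$, with constants depending only on $d$ and $A$.*

We have not determined the exact power of the logarithm when $(d,r)=(3,1)$.

The inequality $\alpha_r\ge1/(d+2)$ is equivalent to $\rho^r\le1/(d+2)$. This gives the following consequence.

**Corollary 1.** *The smallest number of rounds that achieves the rate $N^{-1/(d+2)}$ is $1$ for $d\le2$, $2$ for $d=3$, and*
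$$r_d=\left\lceil\frac{\log(d+2)}{\log\big((3d+1)/(d-1)\big)}\right\rceil\quad\text{for }d\ge4.$$

For instance, two rounds are necessary and sufficient for $3\le d\le9$, and three rounds for $10\le d\le29$. In terms of sample size, a small risk $\delta$ requires of the order of $\varepsilon^{-2}\delta^{-(d+2)}$ users with interaction. For $d\ge4$, it requires of the order of $\varepsilon^{-2}\delta^{-(3d+1)/2}$ users without interaction.

### 3.2. From one round to several

The upper bounds come from the next result, which measures the progress made in one round.

**Theorem 2.** *If $N\ge h^{-2(d+2)}\Gamma^{d+3}$, the estimator of Section 2.3 satisfies, for every $f\in\mathcal F$,*
$$\mathbb E\|f-\widehat f\|_1\le C(d,A)\,h^2\Big(1+\frac{\|f-g\|_1}{\overline h^2}\Big).$$

*Proof of the upper bounds in Theorem 1.* The minimax risk is at most $2$, so we may assume that $N$ is large. Form $r$ groups of $\lfloor n/r\rfloor\ge n/(2r)$ users. Start from $\widehat f_0=0$ and $h^{(0)}=1$. In round $k$, use the pilot $\widehat f_{k-1}$, a fresh variable $U$, and $(\overline h,h)=(h^{(k-1)},h^{(k)})$. The bound of Theorem 2 is affine in $\|f-g\|_1$. By conditioning and induction, we get $\mathbb E\|f-\widehat f_k\|_1\le C(h^{(k)})^2$, provided that in each round
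$$N\ge2r\,h^{-2(d+2)}\Gamma^{d+3}.\tag{7}$$
To check this condition, note that
$$\Gamma\le C+\sum_{j=0}^J\big(\overline h^{d-1}2^{j(d-3)}\big)^{1/(d+3)}.$$

If $d\le2$, then $\Gamma\le C$, and one round allows $h^2\asymp N^{-1/(d+2)}$.

If $d=3$, then $\Gamma\le C+(J+1)\overline h^{1/3}$. The first round allows $h^2\asymp N^{-1/5}\log^{6/5}N$. In the second round $\Gamma\le C$, which allows $h^2\asymp N^{-1/5}$.

If $d\ge4$, condition (7) follows from
$$N\ge C\big[h^{-2(d+2)}+\overline h^{d-1}h^{-(3d+1)}\big].$$
We may assume that $r\le r_d$, so that $\alpha_{k-1}<1/(d+2)$ for all $k\le r$. The exponents satisfy
$$(3d+1)\alpha_k=2+(d-1)\alpha_{k-1}.\tag{8}$$
We can therefore take $(h^{(k)})^2$ within a factor $4$ of $D_k(N^{-\alpha_k}\vee N^{-1/(d+2)})$, where the constants $D_1,\dots,D_r$ are chosen large enough, one after the other. This sequence is decreasing when $N$ is large. ∎

## 4. Covering a convex body with boxes

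We prove Proposition 1. In this section, $a\lesssim b$ means $a\le C\tau^Cb$ with $C=C(d)$.

### 4.1. Preliminary results

For a convex function $\gamma$ and the canonical basis $(e_i)$, set
$$\Delta_s\gamma(x)=\sum_{i=1}^d\big[\gamma(x+se_i)+\gamma(x-se_i)-2\gamma(x)\big].$$
If $p$ is a subgradient of $\gamma$ at $x$, then
$$0\le\gamma(x+v)-\gamma(x)-p\cdot v\le\Delta_s\gamma(x)\quad\text{for }|v|_1\le s.\tag{9}$$
Indeed, the middle term is nonnegative and convex in $v$, so it is at most the sum of its values at the points $\pm se_i$. If $\gamma$ is $\ell$-Lipschitz on the $s$-neighbourhood of an axis-parallel cube $S$ of side $t$, then
$$\int_S\Delta_s\gamma\le2d\,\ell s^2t^{d-1}.\tag{10}$$
This is because the integral of each term along its coordinate line telescopes to two integrals of first differences over intervals of length $s$.

Let $\lambda=11\sqrt d$. For a half-open dyadic cube $Q$ with centre $c_Q$ and side $H\le1$, set $Q^*=B(c_Q,\lambda H)$ and $Q^{**}=B(c_Q,2\lambda H)$. These balls increase when $Q$ is replaced by its parent.

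Fix $K\in\mathcal K(\tau)$. We call $Q$ a *boundary cube* if $Q^*$ meets $\partial K$, and we let $\mathcal B_H$ be the set of boundary cubes of side $H$. For such a cube, choose $y_Q\in\partial K\cap Q^*$ and an outer unit normal $\nu_Q$ at $y_Q$, and set $\ell_Q(x)=\nu_Q\cdot(x-y_Q)$. Let $\omega_Q$ be the diameter of the set of all outer unit normals at points of $\partial K\cap Q^{**}$.

**Lemma 3.** *(a) For $Q\in\mathcal B_H$, we have $\ell_Q\le0$ on $K$. Every $x\in Q^{**}$ with $\ell_Q(x)<-\omega_Q|x-y_Q|$ belongs to $K$.*

*(b) A cube of side $t\ge H$ contains at most $C(t/H)^{d-1}$ elements of $\mathcal B_H$. In particular, $\operatorname{card}\mathcal B_H\lesssim H^{1-d}$.*

*(c) We have $\sum_{Q\in\mathcal B_H}\omega_Q\lesssim H^{2-d}$.*

*Proof.* (a) The first claim is the definition of an outer normal. Let $x\in Q^{**}\setminus K$, and let $y$ be the last point of the segment $[y_Q,x]$ that lies in $K$. Separating $[y,x]$ from the interior of $K$ gives an outer unit normal $\nu$ at $y$ with $\nu\cdot(x-y_Q)\ge0$. Hence $\ell_Q(x)\ge-\omega_Q|x-y_Q|$.

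(b) Intersect $K$ with a ball of radius $Ct$ centred in the large cube. The cubes to be counted lie within distance $CH$ of the boundary of this convex set. That neighbourhood has volume at most $CHt^{d-1}$.

(c) Take the centre of the inscribed ball as the origin, and let $\gamma$ be the gauge of $K$. It is convex and $\tau$-Lipschitz. If $\nu$ is an outer unit normal at $y\in\partial K$, then $p=\nu/(\nu\cdot y)$ is a subgradient of $\gamma$ at $ty$ for every $t>0$, and $|p|\ge1/(2\tau)$.

Let $x\in Q\in\mathcal B_H$, $t\in[1,2]$ and $s=6\lambda\sqrt dH$, and let $p_0$ be a subgradient at $tx$. By (9), the convex function $v\mapsto\gamma(tx+v)-\gamma(tx)-p_0\cdot v$ lies between $0$ and $\Delta_s\gamma(tx)$ on $B(0,6\lambda H)$. If $y\in Q^{**}$, then $|ty-tx|\le5\lambda H$, and therefore $|p-p_0|\le\Delta_s\gamma(tx)/(\lambda H)$. It follows that $\omega_Q\lesssim H^{-1}\Delta_s\gamma(tx)$.

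The union $E$ of the cubes of $\mathcal B_H$ lies in $B(0,C\tau)\cap\{|\gamma-1|\le C\tau H\}$. For each $w$, the set $\{t\in[1,2]:w/t\in E\}$ thus has length $\lesssim H$. Integrating over $x$ and $t$, and using (10), we get
$$H^{d+1}\sum_{Q\in\mathcal B_H}\omega_Q\lesssim\int_E\int_1^2\Delta_s\gamma(tx)\,dt\,dx\lesssim H\int_{B(0,2C\tau)}\Delta_s\gamma\lesssim H^3.\qquad∎$$

### 4.2. The dictionary

For each dyadic cube $Q$ of side $H$, set
$$b_Q=\int_{L\cap Q^{**}}(c_Q-x)\,dx.$$
Let $u^0_Q$ be the first point of a fixed finite $H$-net of the unit sphere that lies within $H$ of $b_Q/|b_Q|$. If $b_Q=0$, take the first point of the net.

Suppose that $Q\in\mathcal B_H$. If $L$ is replaced by the half-space $\{\ell_Q\le0\}$, whose boundary meets $Q^*$, the vector $b_Q$ becomes $\beta\nu_Q$ with $\beta\ge cH^{d+1}$. By Lemma 3(a), this half-space differs from $K$ inside $Q^{**}$ by a volume at most $C\omega_QH^d$. Consequently,
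$$|u_Q^0-\nu_Q|\le H+\frac{2|b_Q-\beta\nu_Q|}{\beta}\le C\Big(H+\omega_Q+\frac{|(K\triangle L)\cap Q^{**}|}{H^d}\Big).$$
Set $\Lambda=1+|K\triangle L|/\overline h^2$. The balls $Q^{**}$ of a given size have bounded overlap, so Lemma 3 gives
$$\sum_{Q\in\mathcal B_H}|u_Q^0-\nu_Q|\lesssim H^{2-d}\Lambda\quad\text{whenever }H\ge\overline h.\tag{11}$$

We now define $\mathcal D_j$. Let $H=2^{-j}$ and $\overline H=H\vee\overline h$. For a dyadic cube $Q$ of side $H$ that meets $B(0,\tau)$, let $\overline Q$ be the dyadic cube of side $\overline H$ containing it. For each $a\in\{H,2H,4H,\dots,2\}$, choose an $a$-net $\mathcal U(Q,a)$ of the spherical cap
$$\{u:|u|=1,\ |u-u^0_{\overline Q}|\le a\overline H/H\}$$
with at most $C(\overline H/H)^{d-1}$ elements. For each $u\in\mathcal U(Q,a)$, tile $\mathbb R^d$ by a grid of boxes with one side of length $aH$ parallel to $u$ and the other sides of length $H$. Put in $\mathcal D_j$ the boxes of this grid that meet $Q$.

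The family $\mathcal D_j$ depends on $L$ only through finitely many vectors $u_Q^0$, each in a finite set. This ensures the measurability of the procedure of Section 2.3.

Each box has volume $aH^d\ge H^{d+1}$. A given point lies in some $3R$ for at most $C$ cubes $Q$, and it does so for at most $C$ boxes of each grid. Since $\sum_a(aH^d)^{-1}\le2H^{-d-1}$, property (i) follows.

### 4.3. The choice of the boxes

Let $Q$ be a dyadic cube of side $H=2^{-j}$ that meets $K$.

If $Q\in\mathcal B_H$, let $a_Q$ be the smallest $a\in\{H,2H,\dots,2\}$ such that
$$a\ge\omega_Q\vee\frac H{\overline H}\big|\nu_Q-u^0_{\overline Q}\big|.$$
Choose $u_Q\in\mathcal U(Q,a_Q)$ with $|u_Q-\nu_Q|\le a_Q$, and set $S_Q=\{x\in Q:|\ell_Q(x)|\le3\lambda a_QH\}$.

If $Q\notin\mathcal B_H$, then $Q^*\subset K$. Set $a_Q=2$ and $S_Q=\varnothing$, and choose any $u_Q\in\mathcal U(Q,2)$.

Let $P$ be the parent of $Q$, with the convention $S_P=\mathbb R^d$ when $j=0$. Set $E_Q=(K\cap Q\cap S_P)\setminus S_Q$. We define $\mathcal R_j(K)$ as the set of boxes of the grid indexed by $(Q,a_Q,u_Q)$ that meet $E_Q$, as $Q$ varies.

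*The inclusion $6R\subset K$.* Let $x\in R\cap E_Q$ and $z\in6R$. Then $|z-x|\le7\sqrt dH$, so $z\in Q^*$. This suffices when $Q\notin\mathcal B_H$. Otherwise, $\ell_Q(x)<-3\lambda a_QH$ and
$$|\nu_Q\cdot(z-x)|\le\tfrac72a_QH+a_Q|z-x|\le\lambda a_QH.$$
Hence $\ell_Q(z)<-2\lambda a_QH\le-\omega_Q|z-y_Q|$, and $z\in K$ by Lemma 3(a).

*The uncovered volume.* If $Q$ is a boundary cube, so is $\overline Q$, and
$$a_Q\le H+2\omega_Q+2\frac H{\overline H}\big(\omega_{\overline Q}+|\nu_{\overline Q}-u^0_{\overline Q}|\big).$$
We sum over the boundary cubes that meet $K$. By Lemma 3(b), Lemma 3(c) and (11),
$$\sum_Qa_Q\lesssim H^{2-d}+\frac H{\overline H}\Big(\frac{\overline H}H\Big)^{d-1}\overline H^{2-d}\Lambda\lesssim H^{2-d}\Lambda.\tag{12}$$
Let $x\in K$ lie outside all the sets $S_Q$ of generation $j$. Consider the first generation $i\le j$ whose cube $Q'\ni x$ satisfies $x\notin S_{Q'}$. Then $x\in E_{Q'}$, so $x$ is covered by $\mathcal R_i(K)$. Since $|S_Q|\le Ca_QH^d$, the uncovered volume is $\lesssim H^2\Lambda$ by (12).

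*The volume of the boxes.* The boxes selected for a given $Q$ have disjoint interiors and lie in $Q^*\cap K$. This settles the case $j=0$. Let $j\ge1$ and $E_Q\ne\varnothing$, so that $P$ is a boundary cube.

If $Q\in\mathcal B_H$, then $|u_Q-\nu_P|\le a_Q+\omega_P\le a_Q+a_P$. The selected boxes therefore lie in $Q^*\cap\{|\ell_P|\le C(a_Q+a_P)H\}$, whose volume is at most $C(a_Q+a_P)H^d$.

If $Q\notin\mathcal B_H$, then $\ell_P\le0$ on $Q^*$, hence $\ell_P\le-\lambda H/2$ on $Q$. Since $Q$ meets $S_P$, this forces $a_P\ge1/12$. The total volume of the selected boxes is then at most $|Q^*|\le Ca_PH^d$.

Summing over $Q$, and using (12) at the scales $H$ and $2H$, completes the proof of (ii). ∎

## 5. The proof of Theorem 2

Here $a\lesssim b$ means $a\le C(m+1)^Cb$ with $C=C(d,A)$. We write $\Lambda_m(K)=1+|K\triangle L_m|/\overline h_m^2$. Note that $\sum_jh_j^2=h^2$. For $m+j\le J$, we have $2^{-j-m}\ge h\ge h_j$, so that $k_{m,j}\asymp2^{-j-m}/h_j$.

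*Step 1: the penalty.* We have $M_j=4^j(\pi_j\Gamma)^{d+3}$. The assumption on $N$ therefore gives $M_j/(N\pi_j)\le4^jh_j^{2(d+2)}$. By (4),
$$\sigma_\iota\lesssim s_{m,j}\sqrt{v_R},\qquad\text{where}\quad s_{m,j}=2^{m(d-1)+j}h_j^{d+2}\quad\text{and}\quad v_R=2^{j(d+1)}|R|\ge1.$$

We claim that $\theta_ms_{m,j}\lesssim1$. Recall that $2^j\le(2^mh)^{-1}$. If $d\ge2$, then $s_{m,j}\le2^{m(d-2)}h^{d+1}$, and the claim follows from (6). If $d=1$, then $\pi_j\le2^{-j/2}$ and $s_{m,j}\le2^{j/4}h^3$. In this case (6) gives $\theta_ms_{m,j}\lesssim(2^mh)^{1/4}\le1$.

It follows that $\sigma_\iota+\theta_m\sigma_\iota^2\lesssim s_{m,j}v_R$. By Proposition 1(ii), the sum of the $v_R$ over $\mathcal R_{m,j}(K)$ is $\lesssim2^{j(d-1)}\Lambda_m(K)$. Hence
$$\operatorname{pen}_m(K)\lesssim\sum_{j\le J-m}k_{m,j}^d\,s_{m,j}\,2^{j(d-1)}\Lambda_m(K)\lesssim2^{-m}h^2\Lambda_m(K).\tag{13}$$

*Step 2: the criterion at the true density.* Condition on $U$. Apply Lemma 1 with $b_\iota=\theta_m/w_\iota$ for $\iota\in\mathcal S_m(K)$ and $b_\iota=0$ otherwise. This gives
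$$\mathbb E\exp\big[\theta_m\big(T_m(f,K)-\operatorname{pen}_m(K)\big)\big]\le1.$$
Summing over $K\in\mathcal N_m$ and using Jensen's inequality, we obtain
$$\mathbb E\,T(f)\le\sum_{m=0}^J\frac{\mathcal H_m}{\theta_m}\le2h^2.\tag{14}$$

*Step 3: the loss.* Let $K_m=\{f\ge t_m\}$ and $K_{-1}=\varnothing$. Let $K'_m\in\mathcal N_m$ be associated with $K_m$ by (5). Since $2^mh\le\overline h_m$, we have $\Lambda_m(K'_m)\lesssim\Lambda_m(K_m)$. On $K_m\setminus K_{m-1}$, we have $f\le Bt_m$ with $B=8\vee2c_0^{-2}$.

The boxes of $\mathcal R_{m,j}(K'_m)$, $j\le J-m$, satisfy $f\ge t_m$ on $6R$. By Proposition 1(ii) and (5), they cover $K_m$ up to a set of volume $\lesssim4^mh^2\Lambda_m(K_m)$. We apply Lemma 2 to $f$ and $\widehat f$ on each box, and we bound $(f-\widehat f)_+$ by $Bt_m$ on the rest of $K_m\setminus K_{m-1}$. The terms that do not involve $\widehat f$ add up to
$$\lesssim8^{-m}\Big(4^mh^2+\sum_{j\le J-m}4^{-j}k_{m,j}^{-2}\Big)\Lambda_m(K_m)\lesssim2^{-m}h^2\Lambda_m(K_m).$$
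By the triangle inequality,
$$\int_{K_m\setminus K_{m-1}}(f-\widehat f)_+\le C(m+1)^C2^{-m}h^2\Lambda_m(K_m)+C\big[T_m(f,K'_m)+T_m(\widehat f,K'_m)\big].$$
The definition of $\widehat f$ gives
$$\sum_m\big[T_m(f,K'_m)+T_m(\widehat f,K'_m)\big]\le2T(f)+h^2+2\sum_m\operatorname{pen}_m(K'_m).$$
Outside $K_J$, we have $f\le t_J^{2/3}f^{1/3}\le h^2f^{1/3}$, and $\int f^{1/3}\le C$ by (3). Since $f$ and $\widehat f$ are densities, $\|f-\widehat f\|_1=2\int(f-\widehat f)_+$. Together with (13), these bounds yield
$$\|f-\widehat f\|_1\le C\,T(f)+Ch^2\sum_{m=0}^J(m+1)^C2^{-m}\Lambda_m(K_m).\tag{15}$$

*Step 4: averaging over $U$.* If $\overline h_m=1$, then $\Lambda_m(K_m)\lesssim1$. Otherwise $\overline h_m^2=16^m\overline h^2$. A point $x$ can lie in $K_m\triangle L_m$ only if $t_m$ is between $f(x)$ and $g(x)$. Hence $\mathbb E|K_m\triangle L_m|\le2c_0^{-1}8^m\|f-g\|_1$. In both cases,
$$\mathbb E\,\Lambda_m(K_m)\lesssim1+\|f-g\|_1/\overline h^2.$$
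The theorem now follows from (14) and (15). ∎

## 6. The proof of the lower bounds

### 6.1. Preliminary results

We combine Assouad's argument with the contraction of divergences under privacy, as in Duchi, Jordan and Wainwright (2018).

Let $f_\xi\in\mathcal F$ be indexed by a random parameter $\xi$ with independent coordinates, some of which are uniform signs $\theta_\iota$. Assume that changing $\theta_\iota$ changes $f_\xi$ by at least $\ell_\iota$ in $L_1(E_\iota)$. The sets $E_\iota$ are disjoint and may depend on the coordinates other than the signs.

Given a protocol, let $\mathbb P$ be the law of $(\xi,U,Z_1,\dots,Z_n)$. Let $\mathbb Q_\iota$ be the law obtained when each $X_i$ is drawn instead from a density $g_{\iota,i}$, which may depend on $\xi$ but not on $\theta_\iota$. Write $\mathrm{KL}_\iota$ for the Kullback–Leibler divergence $\mathrm{KL}(\mathbb Q_\iota\|\mathbb P)$.

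**Lemma 4.** *Every estimator has maximal risk at least $\frac18\sum_\iota\ell_\iota(1-2\,\mathrm{KL}_\iota)$. Moreover,*
$$\mathrm{KL}_\iota\le9\varepsilon^2\sum_{i=1}^n\mathbb E_{\mathbb Q_\iota}\int\langle\phi_{i,\omega},f_\xi-g_{\iota,i}\rangle^2\,\nu_i(d\omega).\tag{16}$$
*Here $|\phi_{i,\omega}|\le1$ and $\nu_i$ is a probability. Both depend only on $U$ and on the messages of the rounds before that of user $i$.*

*Proof.* Given the other coordinates of $\xi$, guess $\theta_\iota$ by taking the value whose density is closer to $\widehat f$ in $L_1(E_\iota)$. A wrong guess implies a loss of at least $\ell_\iota/2$ on $E_\iota$. The guess is wrong with probability $1/2$ under $\mathbb Q_\iota$. By Pinsker's inequality, it is wrong under $\mathbb P$ with probability at least $1/2-\sqrt{\mathrm{KL}_\iota/2}\ge1/4-\mathrm{KL}_\iota/2$. This proves the first claim.

Given the past, set $\nu_i=W_i(\cdot\,|\,0)$. By (1), $W_i(\cdot\,|\,x)$ has a jointly measurable density $q(\omega,x)\in[e^{-\varepsilon},e^\varepsilon]$ with respect to $\nu_i$. Set $\phi_{i,\omega}=(q(\omega,\cdot)-1)/(e^\varepsilon-1)$. The divergence between the two conditional laws of $Z_i$ is at most their $\chi^2$-divergence, hence at most
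$$e^\varepsilon(e^\varepsilon-1)^2\int\langle\phi_{i,\omega},f_\xi-g_{\iota,i}\rangle^2\,\nu_i(d\omega).$$
The chain rule gives (16). ∎

For $d\ge2$, we write points as $(z,y)\in\mathbb R^{d-1}\times\mathbb R$, and we denote by $\widetilde D(z,\eta)=\int D(z,y)e^{-\mathrm i\eta y}dy$ the Fourier transform in the last variable. For bounded and compactly supported functions $\phi$ and $D$,
$$\iint\Big[\iint\phi(z,y)D(z,y-b-p\cdot z)\,dz\,dy\Big]^2db\,dp=(2\pi)^{d-2}\iint\frac{|\widetilde\phi(z,\eta)|^2|\widetilde D(z,\eta)|^2}{|\eta|^{d-1}}\,dz\,d\eta.\tag{17}$$
This follows from Plancherel's identity in $b\in\mathbb R$, and then in $\eta p\in\mathbb R^{d-1}$ for fixed $\eta$.

### 6.2. A bound for any number of rounds

Let $\varphi$ be the standard Gaussian density, and let $\psi\ne0$ be a smooth function with compact support in $(0,1)^d$ and integral zero. For an integer $1/h$, set
$$f_\theta(x)=\varphi(x)+\delta h^2\sum_{\iota\in\{0,\dots,1/h-1\}^d}\theta_\iota\,\psi(x/h-\iota).$$
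The perturbation is supported in $[0,1]^d$ and has $C^2$-norm at most $C\delta$. Hence $f_\theta\in\mathcal F$ for a small enough $\delta=\delta(d,A)$.

We have $\ell_\iota\asymp h^{d+2}$. Let $g_{\iota,i}$ be $f_\theta$ with the term of index $\iota$ removed. By (16), $\mathrm{KL}_\iota\le CNh^{2d+4}$, which is at most $1/4$ for a suitable $h\asymp N^{-1/(2d+4)}$. Lemma 4 then gives
$$\inf_r\mathfrak R_r\ge c(d,A)\,N^{-1/(d+2)}.$$

### 6.3. The bound for $r$ rounds

We prove that $\mathfrak R_r\ge cN^{-\alpha_r}$. For $d\le3$ this follows from Section 6.2, so let $d\ge4$. We build densities with $r$ nested layers. The perturbation at each scale is hard to detect unless the position of its layer is already known, and that position is set by the perturbation at the previous scale. The rounds can then be eliminated one at a time, as in pointer chasing arguments (Joseph, Mao and Roth, 2020).

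*The random surface.* We choose a small constant $\delta$ first, and a small constant $\kappa$ afterwards. In bounds of the form $C\delta$, the constant $C$ depends on neither of them. Set $H_k^2=(\kappa/N)^{\alpha_k}$ for $0\le k\le r$. By (8), and for small $\kappa$,
$$H_0=1,\qquad H_k\le H_{k-1}/10,\qquad NH_k^{3d+1}=\kappa H_{k-1}^{d-1}.\tag{18}$$

Let $Q_0=[-1/2,1/2]^{d-1}$ and $\mathcal Q_0=\{Q_0\}$. Obtain $\mathcal Q_k$ by placing $\lfloor H_{k-1}/(2H_k)\rfloor^{d-1}$ disjoint open cubes of side $H_k$ inside $\frac12Q$, for each $Q\in\mathcal Q_{k-1}$. Then $\operatorname{card}\mathcal Q_r\ge cH_r^{1-d}$.

Each cube carries an independent parameter $\xi_Q\in[-1,1]^d$. It is uniform when $Q\in\mathcal Q_k$ with $k<r$. It equals $(\theta_Q,0,\dots,0)$, with a uniform sign $\theta_Q$, when $Q\in\mathcal Q_r$. The construction below makes sense for all values of the parameters in $[-1,1]^d$.

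Let $\chi$ be smooth, supported in the interior of $Q_0$ and equal to $1$ on $\frac12Q_0$. Set $G_0(z)=\delta\,\xi_{Q_0}\cdot(1,z)$ and, for $1\le k\le r$,
$$G_k(z)=\delta H_k^2\sum_{Q\in\mathcal Q_k}\chi\Big(\frac{z-c_Q}{H_k}\Big)\ \xi_Q\cdot\Big(1,\frac{z-c_Q}{H_k}\Big).$$
For $k\ge1$ and $q\in\{0,1,2\}$, the derivatives of order $q$ of $G_k$ are bounded by $C\delta H_k^{2-q}$. For $x=(z,x_d)$, define
$$y_k=x_d-|z|^2-\sum_{i<k}G_i(z),\qquad0\le k\le r+1.$$
For small $\delta$, the Hessian of $y_k$ in $z$ has its eigenvalues in $[-3,-1]$. In particular, $y_k$ is concave in $x$. The map $x\mapsto(z,y_k)$ preserves volume.

*The densities.* Let $\upsilon(s)=(1-s)_+^2$. Choose smooth functions $\beta_0,\dots,\beta_{d-1}$ with compact support in $(1/2,3/4)$ such that $\int\beta_l(s)s^{l'}ds=\mathbf 1_{l=l'}$ for $0\le l,l'<d$. Set
$$\Omega=\{y_{r+1}\ge0,\ x_d-G_0(z)\le d+1\},\qquad F=\Big[2r+2-\sum_{k=1}^r\Psi_k\Big]\mathbf 1_\Omega,$$
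$$\Psi_k=\upsilon(y_k/H_k^2)+B_k,\qquad B_k=\sum_{l<d}\mu_{k,l}(z)\,\beta_l(y_k/H_k^2).$$
To define the coefficients $\mu_{k,l}$, let $F_k$ be given by the same formula as $F$, with all the $B_i$ and with $G_{k+1},\dots,G_r$ replaced by zero. On the vertical line through $z$, use the coordinate $s=y_k/H_k^2$, and set
$$\mu_{k,l}(z)=\int(F_k-F_{k-1})\,s^l\,ds.$$
These coefficients vanish for $z\notin Q_0$. Since $|y_{r+1}-y_k|\le C\delta H_k^2$, the function $B_k$ is supported in $\Omega$. Thus $F-F_0=\sum_k(F_k-F_{k-1}-B_k)$, and the choice of the $\beta_l$ gives
$$\int(F-F_0)(z,x_d)\,x_d^l\,dx_d=0\quad\text{for all }z\text{ and all }l<d.\tag{19}$$
The function $F_0$ depends only on $\xi_{Q_0}$, through a volume-preserving affine map. Hence $\int F$ does not depend on $\xi$. We set $f_\xi=F/\int F$.

*Log-concavity.* Fix $k$. Set $a=G_k/H_k^2$ and $a_i=(G_i+\dots+G_{k-1})/H_i^2$ for $1\le i\le k$, so that $a_k=0$. Let $V(s)=\mathbf 1_{s\ge0}\sum_{i>k}\upsilon(sH_k^2/H_i^2)$. Passing from $F_{k-1}$ to $F_k$ shifts the lower end of the support, and the layers of index $i>k$, by $a$ in the coordinate $s$. Therefore
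$$\mu_{k,l}=-\int_0^a\Big[2r+2-\sum_{i=1}^k\Big(1-a_i-s\frac{H_k^2}{H_i^2}\Big)^2\Big]s^l\,ds-\int V(s)\big[(s+a)^l-s^l\big]\,ds.\tag{20}$$
This is a polynomial in $(a,a_1,\dots,a_{k-1})$ with no constant term, and with bounded degree and coefficients. For $q\le2$, the derivatives of order $q$ of $a$ and of the $a_i$ are bounded by $C\delta H_k^{-q}$. The same bound thus holds for $\mu_{k,l}$.

Differentiate along a direction $(v,v_d)$, and set $\zeta=|v|/H_k$. Then $\ddot s\in[-3\zeta^2,-\zeta^2]$. Where $s<3/4$, the second derivative of $\upsilon(s)$ is at least $2\dot s^2+\zeta^2/2$, while that of $B_k$ is at most $C\delta(\dot s^2+\zeta^2)$ in absolute value. Near any point where $s\ge3/4$, we have $\Psi_k=\upsilon(s)$, which is a convex nonincreasing function of a concave function. For small $\delta$, the function $\Psi_k$ is therefore locally convex, hence convex.

The set $\Omega$ is convex, and $|\Psi_k|\le2$ on it. Thus $F$ is concave on $\Omega$ with values in $[2,4r+2]$, and $f_\xi$ is log-concave.

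The set $\Omega$ lies in a ball of radius $C$ and contains a ball of radius $c$. Let $f_0$ be the density with all parameters equal to zero. Then $\|f_\xi-f_0\|_1\le C\delta$, because $|B_k|\le C\delta$ and every other term has bounded variation on vertical lines and is shifted by at most $C\delta$. After the affine change of variables that makes $f_0$ isotropic, all the $f_\xi$ belong to $\mathcal F$ when $\delta$ is small. Such a change affects neither the loss nor the privacy constraint, so we ignore it. From now on, $\delta$ is fixed.

*The effect of one parameter.* Fix $Q_r\in\mathcal Q_r$, with ancestors $Q_0\supset\dots\supset Q_r$, and write $\xi_k=\xi_{Q_k}$. Let $f^{(k)}$ be obtained from $f_\xi$ by setting $\xi_{k+1},\dots,\xi_r$ to zero and keeping all the other parameters. Set $D_k=f^{(k)}-f^{(k-1)}$ for $1\le k\le r$.

**Lemma 5.** *Fix all the parameters except $\xi_{k-1}$, which is uniform on $[-1,1]^d$. For every fixed function $\phi$ with $|\phi|\le1$,*
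$$\mathbb E\langle\phi,D_k\rangle^2\le CH_k^{3d+1}H_{k-1}^{1-d}=C\kappa/N,$$
*where $C$ does not depend on $\kappa$.*

*Proof.* The function $D_k$ is bounded by $C$ and vanishes for $z\notin Q_k$. It vanishes when $y_k<-H_k^2$, since both densities are zero there. It also vanishes when $y_k>H_k^2$, since then $y_{r+1}>0$ and $\Psi_i=0$ for $i\ge k$, while the $\Psi_i$ with $i<k$ do not involve $\xi_k$. By (19), its moments of order less than $d$ vanish on every vertical line.

Express $D_k$ in the variables $(z,y_k)\in Q_k\times[-H_k^2,H_k^2]$. It is then a polynomial of degree at most two in $\xi_{k-1}$, for the following reasons. For $1\le i<k$, the ratio $y_i/H_i^2$ is affine in $\xi_{k-1}$ and smaller than $1/2$, so that $\Psi_i=(1-y_i/H_i^2)^2$. For $i\ge k$, the variable $y_i$ does not depend on $\xi_{k-1}$, and $\mu_{i,l}$ has degree at most two in $\xi_{k-1}$ by (20). Finally, the second constraint defining $\Omega$ always holds in this region.

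Lagrange interpolation on $\{-1,0,1\}^d$ now expresses $D_k$ as a combination of $3^d$ functions of the form
$$D\big(z,\ y_{k-1}-G_{k-1}(z)\big),$$
with coefficients bounded by one. Each $D$ is independent of $\xi_{k-1}$ and has the same bound, support and vanishing moments as $D_k$. Hence
$$|\widetilde D(z,\eta)|^2\le CH_k^4\big(1\wedge|H_k^2\eta|^{2d}\big)\le CH_k^{2d+2}|\eta|^{d-1}.$$

On $Q_k$ we have $G_{k-1}(z)=b+p\cdot z$, where $(b,p)$ has a density bounded by $CH_{k-1}^{-(d+1)}$. The coordinates $(z,y_{k-1})$ do not depend on $\xi_{k-1}$. In these coordinates, we may restrict $\phi$ to $Q_k\times[-CH_{k-1}^2,CH_{k-1}^2]$, so that $\int\phi^2\le CH_k^{d-1}H_{k-1}^2$. By (17) and Plancherel's identity, each of the $3^d$ terms has second moment at most
$$CH_{k-1}^{-(d+1)}\cdot H_k^{2d+2}\cdot H_k^{d-1}H_{k-1}^2.$$
We conclude with (18). ∎

*Conclusion.* Apply Lemma 4 to the signs $\theta_Q$, $Q\in\mathcal Q_r$, with $E_Q=Q\times\mathbb R$. Changing $\theta_Q$ moves the boundary of $\Omega$ by $2\delta H_r^2$ above $\frac12Q$, and $f_\xi\ge c$ on $\Omega$. We can therefore take $\ell_Q=cH_r^{d+1}$.

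For $Q=Q_r$, define $\mathbb Q_Q$ by giving the users of round $k$ the density $f^{(k-1)}$. This density does not involve $\theta_Q$. Under $\mathbb Q_Q$, the conditional law of the messages sent before round $k$ does not involve $\xi_{k-1},\dots,\xi_r$. Hence, for $k\le l\le r$, the parameter $\xi_{l-1}$ remains uniform given $U$, these messages and all the other parameters.

Since $f_\xi-f^{(k-1)}=\sum_{l\ge k}D_l$, inequality (16) and Lemma 5 give $\mathrm{KL}_Q\le C\kappa$. This is at most $1/4$ for small $\kappa$, and then
$$\mathfrak R_r\ge cH_r^{1-d}H_r^{d+1}\ge cN^{-\alpha_r}.$$

### 6.4. The logarithmic factor in dimension three

Let $d=3$ and $r=1$. Set $y=x_3-|z|^2-G_0(z)$, with the random affine function $G_0$ of Section 6.3. Let $h=2^{-J}$ with $J\ge1$, and $u_j=2^{-j}h$.

For $1\le j\le J$, divide the region $z\in[0,1]^2$, $4^jy\in[1/4,1/2]$ into cells of size $h\times h\times u_j/4$ in the variables $(z,y)$. Let $\psi\ne0$ be smooth, with compact support in $(0,1)^3$ and with vanishing moments of orders $0$ and $1$ in its last variable. For a cell $\iota$ of level $j$, let $b_\iota$ be the copy of $\psi$ rescaled to this cell and multiplied by $\delta J^{-1}(2^jh)^2$. Set
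$$F=\Big[3-\frac1J\sum_{j=1}^J\upsilon(4^jy)+\sum_\iota\theta_\iota b_\iota\Big]\mathbf 1_{\{0\le y\le4-|z|^2\}}.$$

On a cell of level $j$, the second derivative of $J^{-1}\upsilon(4^jy)$ along a direction $(v,v_3)$ is at least $2J^{-1}(16^j\dot y^2+4^j|v|^2)$. That of $b_\iota$ is at most $C\delta$ times this quantity in absolute value. For small $\delta$, the function $F$ is thus concave and positive on its support. Its integral does not depend on the parameters. As in Section 6.3, the densities $F/\int F$ belong to $\mathcal F$ after a common affine change of variables.

A cell of level $j$ has $\ell_\iota\asymp2^jh^5/J$, and there are $2^{-j}/h$ such cells above each $z\in[0,1]^2$. Hence $\sum_\iota\ell_\iota\asymp h^2$. The vanishing moments give
$$\eta^{-2}|\widetilde b_\iota(z,\eta)|^2\le CJ^{-2}h^8\big(|u_j\eta|^2\wedge|u_j\eta|^{-2}\big).$$
The last factor has a bounded sum over $j$. Therefore $\sum_\iota\ell_\iota\,\eta^{-2}|\widetilde b_\iota(z,\eta)|^2\le Ch^{12}J^{-3}$ for all $(z,\eta)$.

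Define $\mathbb Q_\iota$ by removing $b_\iota$. The protocol is non-interactive, so the functions $\phi_{i,\omega}$ and the measures $\nu_i$ depend on $U$ only. We may restrict the $\phi_{i,\omega}$ to a fixed bounded set. Averaging over $G_0$ in (16) and using (17), we get
$$\sum_\iota\ell_\iota\,\mathrm{KL}_\iota\le CNh^{12}J^{-3}.$$
Let $J$ be the smallest positive integer with $N2^{-10J}\le\kappa J^3$, for a small constant $\kappa$. Lemma 4 gives $\mathfrak R_1\ge ch^2\ge cN^{-1/5}\log^{3/5}(eN)$. This completes the proof of Theorem 1. ∎

## 7. The remaining proofs

### 7.1. Proof of Lemma 1

After adding a coordinate, we may assume that $|\Phi|=1$. Let $\eta=\tanh(\varepsilon/2)\ge\varepsilon/3$. User $i$ releases a vector $Z_i$ with density
$$z\mapsto1+\eta\operatorname{sgn}\big(\Phi(X_i)\cdot z\big)$$
with respect to the standard Gaussian measure. This channel satisfies (1), because $(1+\eta)/(1-\eta)=e^\varepsilon$.

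We have $\mathbb E[Z_i\,|\,X_i]=\eta\sqrt{2/\pi}\,\Phi(X_i)$, and each coordinate of $Z_i$ has second moment one. The estimator $\widehat\Phi=\sqrt{\pi/2}\,(n\eta)^{-1}\sum_iZ_i$ is thus unbiased, and its coordinates have variances at most $C/N$. The variable $S=\sum_\iota b_\iota|\widehat\Phi_\iota-\langle\Phi_\iota,f\rangle|$ therefore satisfies $\mathbb ES\le C|b|_1/\sqrt N$. It is also a Lipschitz function of $(Z_1,\dots,Z_n)$, with constant $C|b|/\sqrt N$.

The $Z_i$ are independent, and their law has a density between $1-\eta$ and $1+\eta$ with respect to the Gaussian measure. By the Holley–Stroock perturbation lemma and tensorisation, their joint law satisfies a logarithmic Sobolev inequality with a numerical constant. Herbst's argument then gives $\log\mathbb Ee^{S-\mathbb ES}\le C|b|^2/N$. These three results can be found in Chapter 5 of Ledoux (2001). ∎

### 7.2. Proof of Lemma 2

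By affine invariance, we may take $R=[-1/2,1/2]^d$. We may also assume that $f(x_0)\le Bt$ for some $x_0\in R$. For $z\in4R$, the point $2x_0-z$ lies in $6R$, so that
$$t\le f(z)\le\frac{f(x_0)^2}{f(2x_0-z)}\le B^2t.$$
The convex function $\gamma=-\log f$ thus has oscillation at most $2\log B$ on $4R$. Its subgradients on $3R$ have norm at most $4\log B$.

Fix $x\in R$ with $\theta=g(x)/f(x)<1$, and a subgradient $p$ of $\gamma$ at $x$. The log-affine function $\overline f(y)=f(x)e^{-p\cdot(y-x)}$ satisfies $t\le f\le\overline f\le Ct$ on $3R$.

The set $\{g>\theta\overline f\}$ is convex and does not contain $x$. Hence there exists $v\ne0$ such that $g\le\theta\overline f$ on the half-space $\{y:v\cdot(y-x)>0\}$. Shift the cell containing $x$ by $\pm1/k$ in each coordinate, following the signs of the coordinates of $v$. We obtain a cell $I\in\mathcal I_k(R)$ whose interior lies in this half-space. Consequently,
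$$f(x)-g(x)\le(1-\theta)B^2t\le\frac{B^2}{|I|}\int_I(1-\theta)\overline f\le\frac{B^2}{|I|}\Big[\int_I(\overline f-f)+\Big|\int_I(f-g)\Big|\Big].$$

For $y\in I$, we have $|y-x|_1\le s$ with $s=2d/k\le1$. By (9) and the inequality $1-e^{-u}\le u$, we get $\overline f(y)-f(y)\le Ct\,\Delta_s\gamma(x)$.

It remains to integrate over $x$. By (10), $\int_R\Delta_s\gamma\le Ck^{-2}$. Moreover, a given cell $I$ is used only by points of its $2^d$ diagonal neighbours, whose total volume is $2^d|I|$. ∎
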